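\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Prim}{Prim}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Cc}{\mathrm C_{\mathrm c}}
\newcommand*{\Cb}{\mathrm C_{\mathrm b}}
\newcommand*{\Co}{\mathrm C_0}
\newcommand*{\B}{\mathfrak B}
\newcommand*{\Sect}{\mathfrak S}
\newcommand*{\A}{\mathcal A}
\newcommand*{\dd}{\,\mathrm d}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\defeq}{\coloneqq}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\abs}[1]{\lvert#1\rvert}

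\title[Crossed products for inverse semigroup actions on groupoids]
{A short proof of the crossed product theorem for inverse semigroup
actions on groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Buss and Meyer proved that \(\Cst(G)\rtimes S\cong\Cst(G\rtimes S)\)
  if an inverse semigroup~\(S\) acts by partial equivalences on a
  possibly non-Hausdorff groupoid~\(G\).  We deduce this theorem, with
  coefficients in a Fell bundle, from one norm inequality.  The
  inequality follows from a Schur test and a short induction.  We use
  neither disintegration nor a description of the relations among
  quasi-continuous sections.  We also show that the positivity
  hypothesis in the theorem always holds.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

A function on a groupoid may be cut into pieces that live on the
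members of an open cover.  Suppose that we can represent each piece by
an operator, consistently on overlaps.  Does the sum of these operators
depend only on the function, and how large is its norm?

Already the first question is delicate for non-Hausdorff spaces.  Glue
two copies of \([0,1]\) along \((0,1]\).  The function~\(x\) on the
first copy and the function~\(-x\) on the second add up to zero.
Neither has compact support in the overlap, so consistency on overlaps
does not apply to them directly.

Both questions arise when an inverse semigroup~\(S\) acts on a
groupoid~\(G\) by partial equivalences.  The transformation groupoid
\(L=G\rtimes S\) is then covered by open subsets~\(L_t\), \(t\in S\),
with \(L_1=G\).  Let~\(\B\) be a Fell bundle over~\(L\).  Its sections
over the sets~\(L_t\) may be completed to a Fell bundle~\(\A\)
over~\(S\) with unit fibre \(\Cst(G,\B)\).  Buss and Meyer
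\cite[Theorems 5.4 and~5.5]{BM} identify the section algebra of~\(\A\):
\[
  \Cst(S,\A)\cong\Cst(L,\B).
\]
For the trivial line bundle, this says
\(\Cst(G)\rtimes S\cong\Cst(G\rtimes S)\).

Their proof treats the two questions separately.  For the first, they
determine all relations among the pieces up to bornological closure, by
successive approximation \cite[Proposition~B.2]{BM}.  For the second,
they use Renault's Disintegration Theorem~\cite{Ren87} to pass from
continuity in the inductive limit topology to a bound by the
\(I\)-norm.  For general~\(\B\), they have to assume that this theorem
holds.  They also sketch a variant without disintegration
\cite[Remark~B.6]{BM}.  It still needs their Proposition~B.2, and its
last step, from the \(I\)-norm bound on each~\(L_t\) to the bound
on~\(L\), is stated without an argument.

We answer both questions at once.  Let~\(\pi_t\) be the canonical map
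from sections over~\(L_t\) to \(\Cst(S,\A)\).  We prove directly that
\begin{equation}
  \label{eq:main}
  \Bigl\lVert\sum_t\pi_t(f_t)\Bigr\rVert
  \le\Bigl\lVert\sum_t f_t\Bigr\rVert_I.
\end{equation}
The sum on the right is formed pointwise on~\(L\), so it takes all
cancellation into account.  The point is to estimate a matrix
coefficient by an integral \(\int\norm{f(l)}\dd\nu(l)\).  On a single
Hausdorff open subset of~\(L_t\), such an estimate follows from the
\(\Cst\)-identity.  An integral, unlike the \(I\)-norm, is additive.
This lets us glue the local estimates by induction on the number of
summands.

The closest earlier arguments concern \'etale groupoids.
Exel~\cite{Exel08} glues matrix coefficients by viewing them as
measures on bisections, and Buss and Exel~\cite{BE} adapt this to
separable Fell bundles.  Bardadyn, Kwa\'sniewski and McKee~\cite{BKM}
prove the \(I\)-norm bound for all twisted \'etale groupoids by
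extending representations to Borel sections.  Neshveyev~\cite{Nesh}
gives a shorter proof through an \'etale disintegration theorem.  We
share with these works the idea of gluing by means of measures, but we
need no bisections, Borel extensions of representations or direct
integrals.  Beyond the \'etale case, the recent disintegration theorem
of Buss, Holkar and Meyer~\cite{BHM} allows general Fell bundles, but
only over Hausdorff groupoids.  Our local estimate has the same shape as
the usual one for integrated representations~\cite{Ren80}.  Its proof
combines two classical devices, Schur's test and the use of high powers
to remove a constant.  Moving part of one summand into the others by a
partition of unity is also the basic step in
\cite[Proposition~B.2]{BM}.

The article is organised as follows.

Section~\ref{sec:Fell} describes the Fell bundle over~\(S\) and states
the theorem.  Section~\ref{sec:proof} proves it.

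Section~\ref{sec:nogo} is independent of the rest.  It shortens the
proof of the companion result in~\cite{BM}, which says that
automorphisms cannot model the translation action of a non-Hausdorff
\'etale groupoid.

The definition of~\(\A\) requires certain inner products to be
positive.  This is a hypothesis in \cite[Theorem~5.5]{BM}, and for the
trivial line bundle it is taken from Renault's Equivalence Theorem.
Appendix~\ref{sec:positivity} proves it for all Fell bundles.  The
appendix is not needed to recover the theorem under the hypotheses
of~\cite{BM}.

\section{Fell bundles from graded groupoids}
\label{sec:Fell}

Let~\(S\) be an inverse semigroup with unit.  Let~\(L\) be a locally
Hausdorff, locally quasi-compact groupoid with Hausdorff object
space~\(X\) and a left Haar system \((\lambda^x)_{x\in X}\).
Let~\(\B\) be an upper semicontinuous Fell bundle over~\(L\).  We make
no countability assumptions, and~\(\B\) need not be saturated.

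\subsection{Gradings and convolution}

\begin{definition}[compare {\cite[Definition~3.13]{BM}}]
  An \emph{\(S\)-grading} on~\(L\) is a cover by open subsets
  \((L_t)_{t\in S}\) such that, for all \(t,u\in S\),
  \[
    L_tL_u\subseteq L_{tu},\qquad L_t^{-1}=L_{t^*},\qquad
    L_t\cap L_u=\bigcup_{v\le t,u}L_v.
  \]
\end{definition}

We fix such a grading.  Then \(L_t\subseteq L_u\) for \(t\le u\), and
\(G\defeq L_1\) is an open subgroupoid containing~\(X\).  We give it
the restricted Haar system.

The case treated in~\cite{BM} is \(L=G\rtimes S\).  This groupoid is
built by gluing the partial equivalences that make up the action, and
these become the subsets~\(L_t\); here \(L_tL_u=L_{tu}\).  Its Haar
system is obtained from that of~\(G\) by left translation.  These
constructions only serve to define the objects in the theorem.  Our
proof applies to any graded groupoid with a Haar system.

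A \emph{chart} is a Hausdorff open subset of~\(L\).  For a
chart~\(U\), we extend the sections in \(\Cc(U,\B)\) by zero to~\(L\).
For an open subset \(W\subseteq L\), let \(\Sect(W,\B)\) be the sum of
the spaces \(\Cc(U,\B)\) over all charts \(U\subseteq W\).  We omit
\(\B\) for scalar functions, and we abbreviate
\(\Sect_t\defeq\Sect(L_t,\B)\).  Partitions of unity inside a chart
give
\begin{equation}
  \label{eq:partition}
  \Sect(L,\B)=\sum_{t\in S}\Sect_t,\qquad
  \Sect(L_t\cap L_u,\B)=\sum_{v\le t,u}\Sect_v.
\end{equation}

The space \(\Sect(L,\B)\) is a \(^*\)-algebra for the operations
\[
  (f*h)(l)=\int f(y)h(y^{-1}l)\dd\lambda^{r(l)}(y),\qquad
  f^*(l)=f(l^{-1})^*.
\]
Recall that convolution is constructed by cutting \(f\) and~\(h\) into
sections on charts \(U\) and~\(V\) so small that \(UV\) is a chart;
their product then lies in \(\Cc(UV,\B)\) (compare
\cite[Proposition~4.4]{MW}).  Thus
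\(\Sect_t*\Sect_u\subseteq\Sect_{tu}\) and \(\Sect_t^*=\Sect_{t^*}\).

For a section~\(f\) and a Borel function \(F\ge0\) on~\(L\), put
\[
  \abs f(l)\defeq\norm{f(l)},\qquad F^*(l)\defeq F(l^{-1}),\qquad
  \lambda(F)(x)\defeq\int F\dd\lambda^x.
\]
If \(f\in\Sect(L,\B)\), then \(\abs f\) is Borel: the charts that occur
in~\(f\) generate a finite Borel partition of~\(L\), and~\(f\) is
continuous on each part.  The norms
\[
  \norm f_r\defeq\sup_{x\in X}\lambda(\abs f)(x),\qquad
  \norm f_I\defeq\max\{\norm f_r,\norm{f^*}_r\}
\]
are submultiplicative.  As usual, \(\Cst(L,\B)\) is the Hausdorff
completion of \(\Sect(L,\B)\) in the largest \(\Cst\)-seminorm
dominated by \(\norm{\cdot}_I\), and similarly for \(\Cst(G,\B)\).

A function \(c\in\Cb(X)\) acts on each~\(\Sect_t\) by
\((cf)(l)\defeq c(r(l))f(l)\) and \((fc)(l)\defeq f(l)c(s(l))\).  These
operations are multipliers of the convolution algebra; in particular,
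\((fc)*h=f*(ch)\) and \((cf)^*=f^*\bar c\).

\subsection{The Fell bundle over the inverse semigroup}

If \(f,h\in\Sect_t\), then \(f^**h\in\Sect_{t^*t}\subseteq\Sect_1\).
We need that
\begin{equation}
  \label{eq:positive}
  f^**f\ge0\quad\text{in }\Cst(G,\B)\qquad
  \text{for all }t\in S,\ f\in\Sect_t.
\end{equation}
The reader may assume this, as in~\cite{BM}, or use
Proposition~\ref{pro:positive}.  Let~\(A_t\) be the Hilbert
\(\Cst(G,\B)\)-module obtained by completing~\(\Sect_t\) in
\[
  \norm f\defeq\norm{f^**f}_{\Cst(G,\B)}^{1/2}\le\norm f_I.
\]

\begin{lemma}
  \label{lem:bundle}
  Convolution, involution and the inclusions \(\Sect_t\subseteq\Sect_u\)
  for \(t\le u\) make \(\A\defeq(A_t)_{t\in S}\) a Fell bundle
  over~\(S\) in the sense of~\cite{Exel11}, with \(A_1=\Cst(G,\B)\).
\end{lemma}

\begin{proof}
  The only axioms that are not immediate are
  \(\norm{f*h}\le\norm f\norm h\) and \(\norm{f^*}=\norm f\) for
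  \(f\in\Sect_t\), \(h\in\Sect_u\).  Let \(a\in\Sect_1\) and
  \(\norm h\le1\).  The Cauchy--Schwarz inequality gives
  \(\norm{a*h}^2\le\norm{a^**a*h}\).  By iteration,
  \[
    \norm{a*h}^{2n}\le\norm{(a^**a)^n*h}\le\norm a_I^{2n}\norm h_I
  \]
  whenever \(n\) is a power of~\(2\).  So left convolution is an
  \(I\)-norm contractive \(^*\)-representation of~\(\Sect_1\) on~\(A_u\).
  It is therefore contractive for the norm of \(\Cst(G,\B)\).  Now
  \(\norm{f*h}^2\le\norm h\norm{f^**f*h}\le\norm f^2\norm h^2\) for
  all \(h\in\Sect_u\).  In particular,
  \(\norm f^2\le\norm{f^*}\norm f\), and \(\norm{f^*}=\norm f\) follows
  by symmetry.
\end{proof}

The \emph{section algebra} \(\Cst(S,\A)\) is the universal
\(\Cst\)-algebra generated by the images of linear maps~\(\pi_t\)
on~\(A_t\) with
\[
  \pi_t(f)\pi_u(h)=\pi_{tu}(f*h),\qquad
  \pi_t(f)^*=\pi_{t^*}(f^*),\qquad
  \pi_u|_{A_t}=\pi_t\quad\text{for }t\le u.
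\]
Each~\(\pi_t\) is contractive because~\(\pi_1\) is a
\(^*\)-homomorphism.  By~\eqref{eq:partition},
\begin{equation}
  \label{eq:overlap}
  \pi_t(f)=\pi_u(f)\qquad\text{for all }f\in\Sect(L_t\cap L_u,\B).
\end{equation}

\begin{theorem}[compare {\cite[Theorems 5.4 and~5.5]{BM}}]
  \label{the:main}
  There is a unique isomorphism \(\Cst(S,\A)\to\Cst(L,\B)\) that maps
  \(\pi_t(f)\) to~\(f\) for all \(t\in S\), \(f\in\Sect_t\).
\end{theorem}

\begin{remark}
  Besides~\eqref{eq:positive}, Buss and Meyer assume that the inner
  products on each~\(A_u\) span a dense subspace of~\(A_{u^*u}\).  We do
  not use this.  Its effect is to make~\(\A\) saturated: with products
  denoting closed linear spans, it gives
  \[
    A_{tu}=A_{tu}A_{(tu)^*tu}\subseteq A_{tu}A_{u^*u}
    =A_{tu}A_u^*A_u\subseteq A_tA_u.
  \]
\end{remark}

\section{The section algebra}
\label{sec:proof}

Represent \(\Cst(S,\A)\) faithfully and nondegenerately on a Hilbert
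space.  Fix unit vectors \(\xi\) and~\(\eta\) and put
\[
  \omega_t(f)\defeq\langle\xi,\pi_t(f)\eta\rangle\qquad
  \text{for }f\in\Sect_t.
\]
We are going to dominate all these functionals by one measure on~\(L\).

\subsection{The dominating measure}

First we let \(\Cb(X)\) act on the Hilbert space.  For a finite sum
\(y=\sum\pi_t(f_t)\) with \(f_t\in\Sect_t\) and for \(c\in\Cb(X)\), put
\(y_c\defeq\sum\pi_t(cf_t)\).  If
\(d\defeq(\norm c_\infty^2-\abs c^2)^{1/2}\), then
\(y_c^*y_c+y_d^*y_d=\norm c_\infty^2\,y^*y\).  So \(y\mapsto y_c\) is
well defined and bounded.  It has the adjoint \(y\mapsto y_{\bar c}\),
so it defines a multiplier \(M(c)\) of \(\Cst(S,\A)\).  The map~\(M\)
is a unital \(^*\)-homomorphism with
\[
  M(c)\pi_t(f)M(c')=\pi_t(cfc').
\]

Let \(\mu_\xi\) and~\(\mu_\eta\) be the Radon measures on~\(X\) that
represent the functionals \(\langle\xi,M(\cdot)\xi\rangle\) and
\(\langle\eta,M(\cdot)\eta\rangle\) on \(\Co(X)\).  Their masses are at
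most~\(1\).  For a Borel function \(F\ge0\) on~\(L\) that is dominated
by an element of \(\Sect(L)\), define
\[
  \nu(F)\defeq\frac12\int_X\lambda(F)\dd\mu_\xi
  +\frac12\int_X\lambda(F^*)\dd\mu_\eta.
\]
This is finite, additive and monotone in~\(F\), and
\begin{equation}
  \label{eq:nu_I}
  \nu(\abs f)\le\norm f_I\qquad\text{for all }f\in\Sect(L,\B).
\end{equation}

Since our spaces need not be second countable, we spell out why the
integrands are measurable.  Integration against a Radon measure commutes
with suprema of increasing nets of non-negative continuous functions
\cite[Proposition~7.12]{Folland}.  Let~\(U\) be a chart,
\(0\le k\in\Cc(U)\), and \(O\subseteq U\) open.  Then \(k1_O\) is the
supremum of the increasing net~\(k\psi\), where \(\psi\in\Cc(O)\),
\(0\le\psi\le1\).  So \(\lambda(k1_O)=\sup\lambda(k\psi)\) is lower
semicontinuous.  By Dynkin's lemma, \(\lambda(k1_E)\) is Borel for all
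Borel sets \(E\subseteq U\).  Hence \(\lambda(F)\) and \(\lambda(F^*)\)
are Borel for all~\(F\) as above.

The same fact about nets, applied first to~\(\lambda^x\) and then to
\(\mu_\xi\) and~\(\mu_\eta\), gives
\begin{equation}
  \label{eq:nets}
  \nu(\lim k_\alpha)=\lim\nu(k_\alpha)
\end{equation}
for any increasing net \((k_\alpha)\) in \(\Cc(U)\) with
\(0\le k_\alpha\le k\).  Passing to \(k-k_\alpha\), we get this for
decreasing nets as well.

\subsection{The estimate on one chart}

\begin{lemma}
  \label{lem:local}
  If \(U\subseteq L_t\) is a chart and \(f\in\Cc(U,\B)\), then
  \(\abs{\omega_t(f)}\le\nu(\abs f)\).
\end{lemma}

\begin{proof}
  Choose \(k\in\Cc(U)\) with \(k\ge\abs f\) and \(\eps>0\).  The
  functions \(a\defeq\lambda(k)+\eps\) and \(b\defeq\lambda(k^*)+\eps\)
  are invertible in \(\Cb(X)\).  Put
  \[
    h\defeq a^{-1/2}fb^{-1/2}\in\Sect_t,\qquad
    p\defeq(b^{-1}f^*)*(a^{-1}f)\in\Sect_1.
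  \]
  Both factors of~\(p\) have \(\norm{\cdot}_r\le1\), so
  \(\norm p_r\le1\).  The element
  \((h^**h)^n=b^{1/2}p^nb^{-1/2}\) of~\(\Sect_1\) is self-adjoint, so
  its \(I\)-norm equals its \(r\)-norm.  Thus
  \[
    \norm h^{2n}=\norm{(h^**h)^n}_{\Cst(G,\B)}
    \le\norm{b^{1/2}p^nb^{-1/2}}_r\le(\norm b_\infty/\eps)^{1/2}
  \]
  for all~\(n\ge1\).  This forces \(\norm h\le1\).  Since
  \(\pi_t(f)=M(a^{1/2})\pi_t(h)M(b^{1/2})\), we get
  \begin{align*}
    \abs{\omega_t(f)}
    &\le\norm{M(a^{1/2})\xi}\,\norm{M(b^{1/2})\eta}\\
    &\le\tfrac12\langle\xi,M(a)\xi\rangle
    +\tfrac12\langle\eta,M(b)\eta\rangle=\nu(k)+\eps.
  \end{align*}
  The function~\(\abs f\) is upper semicontinuous with compact support
  in~\(U\).  So the possible choices of~\(k\) form a net that decreases
  to~\(\abs f\).  Now let \(\eps\to0\) and use~\eqref{eq:nets}.
\end{proof}

\subsection{Gluing the estimates}

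\begin{lemma}
  \label{lem:glue}
  Let \(U_i\subseteq L_{t_i}\) be charts and \(f_i\in\Cc(U_i,\B)\) for
  \(i=1,\dotsc,n\).  Let \(f\defeq f_1+\dotsb+f_n\).  Then
  \(\bigl\lvert\sum_{i=1}^n\omega_{t_i}(f_i)\bigr\rvert\le\nu(\abs f)\).
\end{lemma}

\begin{proof}
  We use induction on~\(n\).  The case \(n=1\) is
  Lemma~\ref{lem:local}.  For \(n>1\), let
  \(O\defeq U_n\cap(U_1\cup\dotsb\cup U_{n-1})\).  Take
  \(\psi\in\Cc(O)\) with \(0\le\psi\le1\) and write
  \(\psi=\sum_{i<n}\psi_i\) with \(\psi_i\in\Cc(U_i\cap U_n)\).  Then
  \(\psi_if_n\in\Cc(U_i\cap U_n,\B)\subseteq\Cc(U_i,\B)\).  Put
  \(\rho\defeq(1-\psi)f_n\in\Cc(U_n,\B)\).  By~\eqref{eq:overlap},
  \[
    \sum_{i=1}^n\omega_{t_i}(f_i)
    =\sum_{i<n}\omega_{t_i}(f_i+\psi_if_n)+\omega_{t_n}(\rho).
  \]
  The sections \(f_i+\psi_if_n\) add up to \(f-\rho\).  By the induction
  hypothesis and Lemma~\ref{lem:local}, the right hand side has modulus
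  at most \(\nu(\abs{f-\rho}+\abs\rho)\).

  Fix \(k\in\Cc(U_n)\) with \(k\ge\abs{f_n}\).  Then
  \[
    \abs{f-\rho}+\abs\rho\le\abs f+2(1_O-\psi)k.
  \]
  Indeed, \(\rho=0\) outside~\(U_n\), \(\rho=f\) on \(U_n\setminus O\),
  and on~\(O\) this is the triangle inequality.  Finally,
  \(\nu((1_O-\psi)k)\to0\) as~\(\psi\) increases to~\(1_O\),
  by~\eqref{eq:nets}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
  Let finitely many \(f_t\in\Sect_t\) be given, and write each as a sum
  of sections on charts in~\(L_t\).  Lemma~\ref{lem:glue}
  and~\eqref{eq:nu_I} give
  \(\abs{\langle\xi,\sum\pi_t(f_t)\eta\rangle}\le\norm{\sum f_t}_I\).
  Since \(\xi\) and~\(\eta\) were arbitrary unit vectors, this
  proves~\eqref{eq:main}.  Together with~\eqref{eq:partition}, it shows
  that \(\sum f_t\mapsto\sum\pi_t(f_t)\) is a well defined, \(I\)-norm
  contractive map on \(\Sect(L,\B)\).  It is a \(^*\)-homomorphism by
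  the relations for the maps~\(\pi_t\).  So it extends to
  \(\Phi\colon\Cst(L,\B)\to\Cst(S,\A)\).

  Conversely, the norm of \(\Cst(L,\B)\) gives a \(\Cst\)-seminorm
  on~\(\Sect_1\) that is dominated by the \(I\)-norm.  Hence
  \[
    \norm f_{\Cst(L,\B)}^2=\norm{f^**f}_{\Cst(L,\B)}
    \le\norm{f^**f}_{\Cst(G,\B)}=\norm f^2
    \qquad\text{for }f\in\Sect_t.
  \]
  So the maps \(\Sect_t\to\Cst(L,\B)\) extend to~\(A_t\).  They satisfy
  the defining relations of \(\Cst(S,\A)\) and thus induce
  \(\Psi\colon\Cst(S,\A)\to\Cst(L,\B)\) with \(\Psi(\pi_t(f))=f\).  The
  maps \(\Phi\) and~\(\Psi\) are inverse to each other on generators,
  hence everywhere.
\end{proof}

\section{Actions by automorphisms}
\label{sec:nogo}

Let~\(H\) be an \'etale groupoid with locally compact Hausdorff object
space~\(H^0\).  Let~\(D\) be a \(\Cst\)-algebra with \(\Prim(D)=H^1\).
Write \(a(h)\) for the image of \(a\in D\) in the primitive
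quotient~\(D_h\) at \(h\in H^1\).  For an open subset
\(U\subseteq H^1\), let \(D(U)\) be the ideal of all elements that
vanish outside~\(U\).

An action of~\(H\) on~\(D\) by automorphisms, twisted or not, that
induces left multiplication on~\(H^1\) gives isomorphisms
\(\alpha_{g,h}\colon D_h\to D_{gh}\) for \(s(g)=r(h)\).  As in
\cite[Section~7]{BM}, continuity of the action means the following: if
\(U\) and~\(V\) are open bisections and \(a\in D(V)\), then there is
\(b\in D(UV)\) with \(b(gh)=\alpha_{g,h}(a(h))\) for all composable
\(g\in U\), \(h\in V\).

\begin{theorem}[{\cite[Theorem~7.1]{BM}}]
  If such a continuous action exists, then~\(H^1\) is Hausdorff.
\end{theorem}

Buss and Meyer multiply two translates of an element and use a
continuity theorem for norm functions.  If we subtract the same two
translates, then the definition of the hull-kernel topology suffices.

\begin{proof}
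  Suppose that \(g_1\ne g_2\) have no disjoint neighbourhoods.  They
  have the same source~\(x\) because~\(H^0\) is Hausdorff.  Choose open
  bisections \(U_i\ni g_i\).  Then~\(g_1\) lies in the closure of
  \(U_1\cap U_2\), but not in~\(U_2\).  Choose \(a\in D(H^0)\) with
  \(a(x)\ne0\).  There are \(b_i\in D(U_i)\) with
  \(b_i(g)=\alpha_{g,s(g)}(a(s(g)))\) for \(g\in U_i\).  The zero set of
  \(b_1-b_2\) in \(\Prim(D)\) is closed and contains \(U_1\cap U_2\).
  So \(b_1(g_1)=b_2(g_1)=0\).  This is impossible because
  \(\alpha_{g_1,x}\) is injective.
\end{proof}

\appendix
\section{Positivity of the inner products}
\label{sec:positivity}

\begin{proposition}
  \label{pro:positive}
  Condition~\eqref{eq:positive} holds for every Fell bundle~\(\B\)
  over~\(L\).
\end{proposition}

Statements of this kind are usually proved with special approximate
units, as part of an equivalence theorem \cite{Ren87,MW,MWFell}.  For
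non-saturated Fell bundles over groups, the corresponding result is
proved by Ferraro \cite[Theorem~2.2]{Ferraro} and He
\cite[Theorem~3.6]{He}.  We imitate the proof that an interior tensor
product of Hilbert modules has a positive inner product.

Let~\(\lambda_x\) be the image of~\(\lambda^x\) under inversion.  The
range and source fibres of~\(L\) are Hausdorff because~\(X\) is.  As a
result, the vector-valued integrands below are continuous with compact
support.  The unitisation of the \(\Cst\)-algebra \(\Co(X,\B)\) acts on
sections by \((mf)(l)\defeq m(r(l))f(l)\).  For a chart~\(V\) and
\(u\in\Cc(V,\B)\), we get a positive element of \(\Co(X,\B)\) by
\[
  m_u(x)\defeq\int u(z)u(z)^*\dd\lambda^x(z).
\]

\begin{lemma}
  \label{lem:weighted}
  Let \(V\subseteq L_t\) be a chart, \(u\in\Cc(V,\B)\) and
  \(f\in\Sect_t\).  Then \(f^**(m_uf)\ge0\) in \(\Cst(G,\B)\).
\end{lemma}

\begin{proof}
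  Let \(P\defeq\{(z,k)\in V\times G\mid s(z)=r(k)\}\) and pull~\(\B\)
  back to~\(P\) along the second coordinate.  For a chart
  \(W\subseteq G\), the open subset \(P_W\defeq P\cap(V\times W)\) is
  locally compact Hausdorff.  Let~\(\mathcal T\) be the space of finite
  sums of compactly supported continuous sections on such subsets.  For
  \(F,F'\in\mathcal T\) and \(g\in G\), put
  \[
    [F,F'](g)\defeq\iint F(z,k)^*F'(z,kg)
    \dd\lambda_{r(k)}(z)\dd\lambda_{r(g)}(k)\in\B_g.
  \]

  First let \(F=\sum\varphi_i\otimes h_i\) be a finite sum with
  \(\varphi_i\in\Cc(V)\) and \(h_i\in\Sect_1\).  The functions
  \(c_{ij}(x)\defeq\int\overline{\varphi_i}\varphi_j\dd\lambda_x\) form
  a positive matrix over \(\Co(X)\).  Let \((d_{ij})\) be its positive
  square root and \(w_i\defeq\sum_jd_{ij}h_j\in\Sect_1\).  Then
  \begin{equation}
    \label{eq:tensor}
    [F,F]=\sum_{i,j}h_i^**(c_{ij}h_j)=\sum_iw_i^**w_i\ge0
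    \qquad\text{in }\Cst(G,\B).
  \end{equation}

  Now let \(F(z,k)\defeq u(z)^*f(zk)\).  Since \(L_tG\subseteq L_t\) and
  \(L_t^{-1}L_t\subseteq G\), the map \((z,k)\mapsto(z,zk)\) is a
  homeomorphism from~\(P\) onto
  \(\{(z,y)\in V\times L_t\mid r(z)=r(y)\}\).  So~\(F\) is a finite sum
  of compactly supported continuous sections on Hausdorff open subsets
  of~\(P\).  Partitions of unity show \(F\in\mathcal T\).  In the
  integral for \([F,F](g)\), we may let~\(k\) run through the whole
  source fibre of~\(L\), because \(z,zk\in L_t\) forces \(k\in G\).
  Substitute \(y=zk\) and change the order of integration:
  \[
    [F,F](g)=\int f(y)^*
    \Bigl(\int u(yk^{-1})u(yk^{-1})^*\dd\lambda_{s(y)}(k)\Bigr)
    f(yg)\dd\lambda_{r(g)}(y).
  \]
  The inner integral is \(m_u(r(y))\) by left invariance.  Thus
  \([F,F]=f^**(m_uf)\).

  It remains to approximate~\(F\).  The sections \(\varphi\otimes h\)
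  with \(\varphi\in\Cc(V)\), \(h\in\Cc(W,\B)\) exhaust each fibre
  over~\(P_W\).  Their uniformly closed span is a \(\Co(P_W)\)-module by
  the Stone--Weierstrass Theorem.  So it contains all \(\Co\)-sections,
  by a partition of unity.  Approximate each summand of~\(F\) in this
  way, and multiply the approximations by a fixed product of cut-off
  functions that is~\(1\) on the support of that summand.  We obtain
  non-negative \(\varphi\in\Cc(V)\) and \(\kappa\in\Sect(G)\) and, for
  each \(\delta>0\), a finite sum of elementary tensors~\(F_\delta\)
  with
  \[
    \abs F\le\varphi\otimes\kappa,\qquad
    \abs{F-F_\delta}\le\delta\,\varphi\otimes\kappa.
  \]
  With \(c(x)\defeq\int\varphi^2\dd\lambda_x\), this implies
  \[
    \norm{[F,F]-[F_\delta,F_\delta]}_I
    \le(2\delta+\delta^2)\norm{\kappa^**(c\kappa)}_I.
  \]
  So \([F,F]\) is a limit of elements that are positive
  by~\eqref{eq:tensor}.
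\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:positive}]
  Write \(f=\sum f_j\) with \(f_j\in\Cc(U_j,\B)\) for finitely many
  charts \(U_j\subseteq L_t\).  Let \(m\defeq\sum m_{f_j}\).  For
  \(\eps>0\), put \(T_\eps\defeq\eps(m+\eps)^{-1}\) and
  \(u_j\defeq(m+\eps)^{-1/2}f_j\).  Then \(\sum m_{u_j}=1-T_\eps\), so
  \(f^**(f-T_\eps f)\ge0\) by Lemma~\ref{lem:weighted}.  It suffices to
  show \(\norm{T_\eps f_j}_I\to0\) for \(\eps\to0\).  The functions
  \(\abs{T_\eps f_j}\) on~\(U_j\) are upper semicontinuous, vanish
  outside a fixed compact set, and decrease as \(\eps\searrow0\).  By
  Dini's Theorem, we only need that they tend to~\(0\) pointwise.

  Fix \(z\in U_j\) and let \(x\defeq r(z)\).  A compact
  neighbourhood~\(K\) of~\(z\) in \(U_j\cap r^{-1}(x)\) has
  \(\lambda^x(K)>0\).  Let~\(q_K\) be the average of
  \(f_j(y)f_j(y)^*\) over \(y\in K\).  Then
  \(0\le q_K\le m(x)/\lambda^x(K)\).  Since
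  \(\norm{T_\eps mT_\eps}\le\eps\), we get
  \(T_\eps(x)q_KT_\eps(x)\to0\).  As~\(K\) shrinks to~\(z\), the
  averages~\(q_K\) converge in norm to \(q\defeq f_j(z)f_j(z)^*\).  The
  elements~\(T_\eps\) are contractions, so
  \(\abs{T_\eps f_j}(z)^2=\norm{T_\eps(x)qT_\eps(x)}\to0\).
\end{proof}

\end{document}
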